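\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\nul}{null}

\title{Universal Tutte polynomial via chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

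\begin{document}

\begin{abstract}
Bernardi, K\'alm\'an and Postnikov proved that the Tutte polynomials of all
polymatroids on $n$ elements are obtained by substituting their rank functions
into a single polynomial $\T_n$. We give a short, self-contained proof of
this theorem, including the uniqueness, degree and integrality statements. The
proof is an induction on $n$, whose hypothesis is strengthened to say that the
subsets occurring in any monomial of $\T_n$ form a chain. It uses sums of powers
of integers in place of Ehrhart theory, and it treats generic and degenerate
polymatroids alike. We also recover the three symmetries of~$\T_n$.
\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial of a matroid counts its bases by internal and external
activity. Building on K\'alm\'an's activities for polymatroids~\cite{Kal},
Bernardi, K\'alm\'an and Postnikov~\cite{BKP} attached a Tutte polynomial
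$\T_P(x,y)$ to every integer polymatroid $P\subset\Z^n$. Their main theorem
\cite[Theorem~6.1]{BKP} says that $\T_P$ depends polynomially on the rank
function $f$ of $P$. Precisely, there is exactly one polynomial
$\T_n(x,y,(z_I))$, the \emph{universal Tutte polynomial}, which for every $P$
becomes $\T_P(x,y)$ under the substitution $z_I=f(I)$. Its degree is $n$, and
its denominators divide $(n-1)!$. In this paper we give an elementary proof of
that theorem.

\smallskip

\noindent\textbf{Proofs by lattice-point counting.}
The proof in~\cite{BKP} groups the bases according to the faces of the base
polytope. The bases in each open face are counted using Ehrhart--Macdonald
reciprocity and the polynomiality of the number of lattice points in a
generalized permutohedron~\cite{Brion,Pos}. This produces one polynomial for
each normal fan. The harder part is to show that the polynomial of the generic
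fan remains correct for all the other fans, which is done by following faces and
activities while a Minkowski summand shrinks to a point.

We do not know of another proof in the literature. One could be assembled from
the identification \cite[Section~13]{BKP} of $\T_P/(x+y-1)$ with the invariant
of Cameron and Fink~\cite{CF}. It would rest on the same lattice-point theorem,
and also on the decomposition of $\Z^n$ into cones which underlies that
identification.

\smallskip

\noindent\textbf{A proof by summation along chains.}
Sorting the bases by their last coordinate~$t$ expresses $\T_P$ as a weighted
sum of Tutte polynomials of slices of $P$. The slice at height $t$ has rank
function
$$f_t(I)=\min\bigl(f(I),\,f(I\cup\{n\})-t\bigr).$$
One would like to substitute $f_t$ into $\T_{n-1}$ and sum over $t$. The
obstacle is the minimum, which changes branch at $t=f(I\cup\{n\})-f(I)$. The
relative order of these breakpoints depends on $f$, so the sum seems to be only
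piecewise polynomial in~$f$.

Our observation is that the breakpoints need only be compared within one
monomial of $\T_{n-1}$. If the subsets in that monomial form a chain, then
submodularity puts their breakpoints in the same order for every $f$, and the
sum is a polynomial. Moreover, the monomials of the result again come from
chains, so the induction continues. This is Lemma~\ref{lem:summation}. Since
breakpoints are allowed to coincide, degenerate polymatroids need no separate
argument. The only facts we use without proof are the existence of polynomial
formulas for $1^r+\cdots+t^r$ and Newton's interpolation formula.

Let us say which ingredients come from earlier work. The recurrence over slices
is due to Cameron and Fink~\cite{CF} for their invariant, and to Guan, Jin and
K\'alm\'an~\cite{GJK} for $\T_P$; we include its short proof. The
paper~\cite{GJK} is the closest to ours. There the recurrence is used to express,
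in terms of $f$, the coefficients of $\T_P$ of degree $n-1$ and two of those of
degree $n-2$. Hill, Luo, Trinh and Vindas-Mel\'endez~\cite{HLTV} iterate a slice
recursion to count lattice points in the special family of generalized
parking-function polytopes. Monomials indexed by chains are familiar from the
volumes of generalized permutohedra; see Eur's formula
\cite[Proposition~4.2]{Eur}. What we add is that the chain condition is
preserved by summation over slices, and that this suffices to construct $\T_n$.

\medskip

\noindent\textbf{Outline of the paper.}
Section~\ref{sec:background} contains the definitions, and
Section~\ref{sec:slices} the recurrence over slices. The main theorem is proved
in Section~\ref{sec:universal}. In Section~\ref{sec:symmetries}, which is not
needed for the main theorem, we derive the symmetries of $\T_n$.
Section~\ref{sec:conclusion} contains a remark and a question.

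\medskip

\noindent\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$, with $[0]=\varnothing$, and $\ve_1,\dots,\ve_n$
for the unit vectors of $\Z^n$. For $\va\in\Z^n$ and $I\subseteq[n]$ we put
$\va(I)=\sum_{i\in I}a_i$. The symbol $\one_{C}$ is $1$ if the condition $C$
holds and $0$ if not. There is one variable $z_I$ for each nonempty
$I\subseteq[n]$, and $z_\varnothing$ means $0$. If $F$ is a polynomial and $f$ is
a function on $2^{[n]}$ with $f(\varnothing)=0$, then $F(f)$ is the result of
substituting $z_I=f(I)$ for all $I$.

\section{Background: polymatroids and their Tutte polynomials}
\label{sec:background}

In this section we fix the terminology, following~\cite{BKP}.

\begin{definition}
A \emph{rank function} on $[n]$ is a map $f\colon 2^{[n]}\to\Z$ with
$f(\varnothing)=0$ which is submodular:
$$f(I)+f(J)\ge f(I\cup J)+f(I\cap J)\qquad\text{for all }I,J\subseteq[n].$$
Its \emph{polymatroid} is the finite set
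$$P_f=\{\,\va\in\Z^n\mid \va([n])=f([n])\text{ and }\va(I)\le f(I)
\text{ for all }I\subseteq[n]\,\},$$
whose elements are called \emph{bases}.
\end{definition}

Rank functions are not required to be monotone or nonnegative. A set $I$ is
\emph{tight} for a basis $\va$ if $\va(I)=f(I)$. If $I$ and $J$ are tight, then
$$f(I)+f(J)=\va(I\cup J)+\va(I\cap J)\le f(I\cup J)+f(I\cap J)\le f(I)+f(J),$$
so $I\cup J$ and $I\cap J$ are tight as well.

\begin{definition}[\cite{Kal,BKP}]
Let $\va$ be a basis of a polymatroid $P\subset\Z^n$. The sets of
\emph{internally} and \emph{externally active} indices of $\va$ are
\begin{align*}
\Int(\va)&=\{\,i\in[n]\mid \va-\ve_i+\ve_j\notin P\text{ for all }j<i\,\},\\
\Ext(\va)&=\{\,i\in[n]\mid \va+\ve_i-\ve_j\notin P\text{ for all }j<i\,\}.
\end{align*}
The \emph{Tutte polynomial} of $P$ is
\begin{equation}\label{eq:tutte}
\T_P(x,y)=\sum_{\va\in P}\ \prod_{i=1}^n
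\bigl(1+(x-1)\one_{i\in\Int(\va)}+(y-1)\one_{i\in\Ext(\va)}\bigr).
\end{equation}
\end{definition}

Thus an index contributes the factor $x$, $y$, $x+y-1$ or $1$, according to
whether it is active only internally, only externally, in both ways, or not at
all. For $n=1$ there is a single basis and $\T_P=x+y-1$. For $n=0$ the only basis
is the empty vector and $\T_P=1$.

\section{Polymatroid slices}
\label{sec:slices}

In this section we prove the recurrence of~\cite{CF,GJK}. Let $f$ be a rank
function on~$[n]$, where $n\ge1$. For $I\subseteq[n-1]$, write $I^+=I\cup\{n\}$
and define the \emph{breakpoint} $m(I)=f(I^+)-f(I)$. Put $\alpha=m([n-1])$ and
$\beta=m(\varnothing)$. For $I\subseteq J$, submodularity applied to $I^+$ and
$J$ gives $m(J)\le m(I)$. Hence
\begin{equation}\label{eq:order}
\alpha\le m(J)\le m(I)\le\beta\qquad\text{whenever }I\subseteq J\subseteq[n-1].
\end{equation}
For $t\in\Z$ and $I\subseteq[n-1]$, let
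\begin{equation}\label{eq:slice}
f_t(I)=\min\bigl(f(I),\,f(I^+)-t\bigr)=
\begin{cases}
f(I)&\text{if }t\le m(I),\\
f(I^+)-t&\text{if }t\ge m(I).
\end{cases}
\end{equation}

\begin{lemma}\label{lem:recurrence}
For $\alpha\le t\le\beta$, the map $f_t$ is a rank function on $[n-1]$, and
$f_t([n-1])=f([n])-t$. Moreover,
\begin{equation}\label{eq:recurrence}
\T_{P_f}=(x-1)\,\T_{P_{f_\alpha}}+(y-1)\,\T_{P_{f_\beta}}
+\sum_{t=\alpha}^{\beta}\T_{P_{f_t}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha\le t\le\beta$. By~\eqref{eq:slice} we have $f_t(\varnothing)=0$ and
$f_t([n-1])=f([n])-t$. The function $g(K)=f(K)-t\,\one_{n\in K}$ is submodular on
$2^{[n]}$, and $f_t(I)$ is the minimum of $g(K)$ over the two sets $K$ with
$K\setminus\{n\}=I$. If $K$ and $K'$ attain this minimum for $I$ and $J$, then
$$f_t(I)+f_t(J)\ge g(K\cup K')+g(K\cap K')\ge f_t(I\cup J)+f_t(I\cap J).$$
So $f_t$ is a rank function.

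Every basis $\va\in P_f$ satisfies $\alpha\le a_n\le\beta$, by the constraints
for $[n-1]$ and $\{n\}$. Now let $\va=(\vb,t)$ with $\vb\in\Z^{n-1}$ and
$\alpha\le t\le\beta$. The constraints on $\va$ for $I$ and $I^+$ together say
that $\vb(I)\le f_t(I)$, and the equation $\va([n])=f([n])$ says that
$\vb([n-1])=f_t([n-1])$. Therefore $\va\in P_f$ if and only if $\vb\in P_{f_t}$.
Suppose that this is the case. An index $i<n$ has the same activities for $\va$
as for $\vb$, because the moves which test them do not change the last
coordinate.

It remains to consider the index $n$. For $i\ne j$, the point $\va+\ve_i-\ve_j$
lies outside $P_f$ exactly when some tight set contains $i$ but not $j$. So $n$
is internally active exactly when every $j<n$ lies in a tight set avoiding $n$.
Taking the union, this means that $[n-1]$ is tight, that is, $t=\alpha$.
Likewise, $n$ is externally active exactly when every $j<n$ is avoided by a tight
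set containing $n$. Taking the intersection, this means that $\{n\}$ is tight,
that is, $t=\beta$. (For $n=1$ all of these conditions hold.) The last factor
in~\eqref{eq:tutte} is therefore
$1+(x-1)\one_{t=\alpha}+(y-1)\one_{t=\beta}$, and summing over $\vb$ and $t$
gives~\eqref{eq:recurrence}.
\end{proof}

\section{Universal Tutte polynomial}
\label{sec:universal}

In this section we prove the main theorem, along with the extra property which
carries the induction.

\begin{definition}
A \emph{chain monomial} on $[n]$ is a product $z_{I_1}\cdots z_{I_k}$, where
$k\ge0$ and $\varnothing\ne I_1\subseteq\cdots\subseteq I_k\subseteq[n]$;
repetitions are allowed. A \emph{chain polynomial} on $[n]$ is a linear
combination of chain monomials with coefficients in $\Q[x,y]$.
\end{definition}

\begin{theorem}\label{thm:main}
For every $n\ge1$ the following hold.
\begin{enumerate}
\item Exactly one polynomial $\T_n$ in $x$, $y$ and
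$(z_I)_{\varnothing\ne I\subseteq[n]}$ satisfies
$$\T_n(f)=\T_{P_f}(x,y)\qquad\text{for every rank function $f$ on $[n]$.}$$
\item The total degree of $\T_n$ is $n$, and the coefficients of $(n-1)!\,\T_n$
are integers.
\item $\T_n$ is a chain polynomial.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are \cite[Theorem~6.1]{BKP}. We need two lemmas. The first
shows that the right side of~\eqref{eq:recurrence} can be computed within the
class of chain polynomials.

\begin{lemma}\label{lem:summation}
Let $n\ge2$, and let $F$ be a chain polynomial on $[n-1]$ of total degree at
most $d$. There is a chain polynomial $L_nF$ on $[n]$, of total degree at most
$d+1$, such that every rank function $f$ on $[n]$ satisfies
\begin{equation}\label{eq:summation}
(L_nF)(f)=(x-1)F(f_\alpha)+(y-1)F(f_\beta)+\sum_{t=\alpha}^{\beta}F(f_t).
\end{equation}
\end{lemma}

\begin{proof}
By $\Q[x,y]$-linearity, it suffices to treat a chain monomial
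$F=z_{I_1}\cdots z_{I_k}$ with $I_1\subseteq\cdots\subseteq I_k$ and $d=k$. Put
$I_0=\varnothing$ and $I_{k+1}=[n-1]$, and define
\begin{align*}
\mu_j&=z_{I_j^+}-z_{I_j}&&(0\le j\le k+1),\\
p_j(t)&=\prod_{i=1}^{j}z_{I_i}\prod_{i=j+1}^{k}\bigl(z_{I_i^+}-t\bigr)
&&(0\le j\le k).
\end{align*}
For $r\ge0$, let $s_r(t)\in\Q[t]$ be the polynomial of degree $r+1$ which
computes $1^r+\cdots+t^r$, so that $s_r(t)-s_r(t-1)=t^r$ identically. Expand
$p_j(t)$ in powers of $t$ and replace each $t^r$ by $s_r(t)$. The resulting
polynomial $q_j(t)$ has total degree at most $k+1$ and satisfies
$q_j(t)-q_j(t-1)=p_j(t)$. We set
\begin{equation}\label{eq:L}
L_nF=x\,p_k(\mu_{k+1})+(y-1)\,p_0(\mu_0)
+\sum_{j=0}^{k}\bigl(q_j(\mu_j)-q_j(\mu_{j+1})\bigr).
\end{equation}
This has total degree at most $k+1$, as the $\mu_j$ are linear.

Let us check that $L_nF$ is a chain polynomial. For $0\le j\le k+1$, consider the
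chain
$$\mC_j:\quad I_0\subseteq\cdots\subseteq I_j\subseteq I_j^+\subseteq\cdots
\subseteq I_{k+1}^+.$$
The variables in $\mu_j$ are indexed by members of $\mC_j$. The $z$-variables in
$p_j$ and $q_j$ are indexed by $I_1,\dots,I_j,I_{j+1}^+,\dots,I_k^+$, and these
sets belong to both $\mC_j$ and $\mC_{j+1}$. Hence $p_j(\mu_j)$ and $q_j(\mu_j)$
involve only the chain $\mC_j$, while $p_j(\mu_{j+1})$ and $q_j(\mu_{j+1})$
involve only the chain $\mC_{j+1}$. This covers every term of~\eqref{eq:L}.

Now substitute $z_I=f(I)$ in $\mu_j$, $p_j$ and $q_j$, where $f$ is a rank
function on $[n]$. Then $\mu_j=m(I_j)$, so~\eqref{eq:order} gives
$$\alpha=\mu_{k+1}\le\mu_k\le\cdots\le\mu_0=\beta.$$
For an integer $t$ with $\mu_{j+1}\le t\le\mu_j$, the first line
of~\eqref{eq:slice} applies to $I_1,\dots,I_j$ and the second to
$I_{j+1},\dots,I_k$, so that $F(f_t)=p_j(t)$. In particular
$p_k(\mu_{k+1})=F(f_\alpha)$ and $p_0(\mu_0)=F(f_\beta)$. By telescoping,
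$$q_j(\mu_j)-q_j(\mu_{j+1})=\sum_{\mu_{j+1}<t\le\mu_j}F(f_t),$$
both sides being $0$ if $\mu_{j+1}=\mu_j$. Thus~\eqref{eq:L} evaluates to
$$xF(f_\alpha)+(y-1)F(f_\beta)+\sum_{\alpha<t\le\beta}F(f_t),$$
which is the right side of~\eqref{eq:summation}.
\end{proof}

The second lemma says that there are enough rank functions for interpolation.

\begin{lemma}\label{lem:interpolation}
Let $F$ be a polynomial in $(z_I)_{\varnothing\ne I\subseteq[n]}$, with complex
coefficients and of degree at most $d$. If $F(f)=0$ for every rank function $f$
on $[n]$, then $F=0$. If $F(f)\in\Z$ for every such $f$, then $d!\,F$ has integer
coefficients.
\end{lemma}

\begin{proof}
Let $g(I)=-d\,|I|^2$. For incomparable sets $I$ and $J$ we have
$$g(I)+g(J)-g(I\cup J)-g(I\cap J)=2d\,|I\setminus J|\,|J\setminus I|\ge 2d,$$
while for comparable sets the submodular inequality holds for any function. So
$g+h$ is a rank function for every $h\colon2^{[n]}\to\{0,\dots,d\}$ with
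$h(\varnothing)=0$. Newton's interpolation formula at the point $g$ reads
$$F=\sum_{\mathbf k}c_{\mathbf k}\prod_{I\ne\varnothing}\binom{z_I-g(I)}{k_I},$$
where $\mathbf k=(k_I)$ runs over the tuples of nonnegative integers with sum at
most $d$. Here $c_{\mathbf k}$ is an iterated forward difference of $F$ at $g$,
hence an integer combination of the values $F(g+h)$ with $0\le h(I)\le k_I$. If
these values vanish, then $F=0$. If they are integers, then $d!\,F$ has integer
coefficients, because $\prod_I k_I!$ divides~$d!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_1=1$ and $R_n=L_nR_{n-1}$ for $n\ge2$. By Lemma~\ref{lem:summation}, $R_n$
is a chain polynomial of total degree at most $n-1$. Define
$$\T_n=(x+y-1)\,R_n.$$
This is a chain polynomial. The identity $\T_n(f)=\T_{P_f}$ holds for $n=1$. It
follows for all $n$ by induction, upon multiplying~\eqref{eq:summation} for
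$F=R_{n-1}$ by $x+y-1$ and comparing with~\eqref{eq:recurrence}. Uniqueness
follows by applying Lemma~\ref{lem:interpolation} to the coefficient of each
$x^iy^j$ in the difference of two solutions. This proves (1) and~(3).

The total degree of $\T_n$ is at most $n$. It equals $n$ because for $f=0$ the
polymatroid is a single point, so that $\T_n(0)=(x+y-1)^n$. Finally, the
coefficient of $x^iy^j$ in $(x+y-1)R_n$ is a polynomial in the $z_I$ of degree at
most $n-1$. Its values at rank functions are integers by~\eqref{eq:tutte}, so
Lemma~\ref{lem:interpolation} completes the proof of~(2).
\end{proof}

\begin{example}
We abbreviate $z_{\{1,2\}}$ to $z_{12}$, and so on. Formula~\eqref{eq:L} with
$k=0$ gives
$$R_2=L_2(1)=x+y-1+z_1+z_2-z_{12}.$$
For $\varnothing\ne I\subseteq[2]$, let $\delta_I=z_I+z_3-z_{I\cup\{3\}}$. The
cases $k=0$ and $k=1$ of~\eqref{eq:L} give $L_3(1)=x+y-1+\delta_{12}$ and
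$L_3(z_I)=z_I\,L_3(1)-y\,\delta_I-\binom{\delta_I}{2}$. Therefore
$$R_3=(x+y-1+\delta_{12})\,R_2-y\,(\delta_1+\delta_2-\delta_{12})
-\binom{\delta_1}{2}-\binom{\delta_2}{2}+\binom{\delta_{12}}{2}.$$
When this is expanded, the monomials $z_1z_3$, $z_2z_3$ and $z_{12}z_3$ cancel,
as they must. Setting $z_1=2$, $z_2=3$ and all other $z_I$ equal to $4$, we get
$R_3=(x+y)^2+3x+2y+2$, in agreement with the count of activities in
\cite[Example~4.4]{BKP}.
\end{example}

\section{Corank-nullity expansion and symmetries}
\label{sec:symmetries}

In this section we recover the symmetries of $\T_n$ found in~\cite{BKP}. The only
one that needs work is independence of the order of the ground set. It is proved
in~\cite{BKP} by a corank-nullity expansion, obtained from a decomposition of
$\Z^n$ into cones; for other proofs see~\cite{GJ,GJY}. We use the same expansion,
but read it off from Lemma~\ref{lem:recurrence}.

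For a rank function $f$ on $[n]$ and a point $\vc\in\Z^n$, define
$$\nul_f(\vc)=\max_{I\subseteq[n]}\bigl(\vc(I)-f(I)\bigr),\qquad
\cork_f(\vc)=\nul_f(\vc)+f([n])-\vc([n]).$$
(By the min-max theorem of Edmonds~\cite{Edm}, these are the one-sided distances
used in \cite[Section~10]{BKP}. We do not need this fact.) Taking $I=\varnothing$
and $I=[n]$ shows that both numbers are nonnegative. Fixing them fixes
$\vc([n])$ and bounds each $c_i$ from above, which leaves finitely many points
$\vc$. So we have a formal power series
$$W_f(u,v)=\sum_{\vc\in\Z^n}u^{\cork_f(\vc)}\,v^{\nul_f(\vc)}.$$

\begin{proposition}\label{prop:corank-nullity}
Every rank function $f$ satisfies
$W_f(u,v)=\T_{P_f}\bigl(\frac1{1-u},\frac1{1-v}\bigr)$.
\end{proposition}

\begin{proof}
Both sides are $1$ for $n=0$. Let $n\ge1$ and $\vc=(\vb,t)$. Pairing $I$ with
$I^+$ gives
$$\nul_f(\vc)=\max_{I\subseteq[n-1]}\bigl(\vb(I)-f_t(I)\bigr)
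\qquad\text{for every }t\in\Z.$$
By~\eqref{eq:order} and~\eqref{eq:slice}, we have $f_{\alpha-s}=f_\alpha$ and
$f_{\beta+s}=f_\beta-s$ for $s>0$. Recall also that $f_t([n-1])=f([n])-t$ for
$\alpha\le t\le\beta$. Hence
$$\bigl(\cork_f(\vc),\nul_f(\vc)\bigr)=
\begin{cases}
\bigl(\cork_{f_\alpha}(\vb)+s,\ \nul_{f_\alpha}(\vb)\bigr)
 &\text{if }t=\alpha-s<\alpha,\\
\bigl(\cork_{f_t}(\vb),\ \nul_{f_t}(\vb)\bigr)
 &\text{if }\alpha\le t\le\beta,\\
\bigl(\cork_{f_\beta}(\vb),\ \nul_{f_\beta}(\vb)+s\bigr)
 &\text{if }t=\beta+s>\beta.
\end{cases}$$
Summing over $\vb$ and $t$, we obtain
$$W_f=\frac{u}{1-u}\,W_{f_\alpha}+\frac{v}{1-v}\,W_{f_\beta}
+\sum_{t=\alpha}^\beta W_{f_t}.$$
This is the recurrence~\eqref{eq:recurrence} at $x=\frac1{1-u}$ and
$y=\frac1{1-v}$, so the claim follows by induction on $n$.
\end{proof}

\begin{corollary}[\cite{BKP}]
The polynomial $\T_n$ is unchanged by each of the following substitutions.
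\begin{enumerate}
\item \textbf{Translation:} $z_I\mapsto z_I+\sum_{i\in I}c_i$, for indeterminates
$c_1,\dots,c_n$.
\item \textbf{Duality:} $x\leftrightarrow y$ and
$z_I\mapsto z_{[n]\setminus I}-z_{[n]}$.
\item \textbf{Permutation:} $z_I\mapsto z_{w(I)}$, for a permutation $w$ of
$[n]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim is a polynomial identity in the $c_i$, so we may assume that
$\vc\in\Z^n$. Each substitution then sends rank functions to rank functions, and
by Lemma~\ref{lem:interpolation} it suffices to compare values at a rank function
$f$. The first substitution replaces $P_f$ by $P_f+\vc$, which preserves
activities. The second replaces $P_f$ by $-P_f$, which exchanges internal and
external activities. The third does not change $W_f$, as one sees by permuting
the coordinates of the points in the sum. By
Proposition~\ref{prop:corank-nullity} it does not change $\T_{P_f}$ either, since
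$\frac1{1-u}$ and $\frac1{1-v}$ are algebraically independent.
\end{proof}

\section{Concluding remarks and questions}
\label{sec:conclusion}

\subsection{Lattice points of generalized permutohedra}
At $x=y=1$, the sum~\eqref{eq:tutte} counts the bases. So
Theorem~\ref{thm:main} shows that $|P_f|$ is a polynomial in the values of $f$.
This fact from~\cite{Pos} is an input to the proof in~\cite{BKP}, whereas here it
is a by-product.

\subsection{Coefficients of chain monomials}
The identity $\T_n=(x+y-1)\,L_n\cdots L_2(1)$, together with~\eqref{eq:L},
computes $\T_n$ directly in the variables $z_I$. A different formula, in terms of
draconian sequences, is derived in \cite[Section~7]{BKP} from the existence of
$\T_n$ and an enumeration in~\cite{Pos}; we have not reproved it. Is there a
closed expression for the coefficient of a given chain monomial in $\T_n$,
comparable to the one for the volume in~\cite{Eur}?

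\begin{thebibliography}{HLTV}

\bibitem[BKP]{BKP}
O.~Bernardi, T.~K\'alm\'an and A.~Postnikov,
\emph{Universal Tutte polynomial},
Adv. Math. \textbf{402} (2022), 108355.
Numbering refers to arXiv:2004.00683.

\bibitem[Br]{Brion}
M.~Brion,
\emph{Points entiers dans les poly\`edres convexes},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 653--663.

\bibitem[CF]{CF}
A.~Cameron and A.~Fink,
\emph{The Tutte polynomial via lattice point counting},
J. Combin. Theory Ser. A \textbf{188} (2022), 105584.

\bibitem[Ed]{Edm}
J.~Edmonds,
\emph{Submodular functions, matroids, and certain polyhedra},
in: Combinatorial Structures and their Applications, Gordon and Breach, 1970,
69--87.

\bibitem[Eu]{Eur}
C.~Eur,
\emph{Divisors on matroids and their volumes},
arXiv:1803.07103.

\bibitem[GJ]{GJ}
X.~Guan and X.~Jin,
\emph{A direct proof of well-definedness for the polymatroid Tutte polynomial},
arXiv:2403.05825.

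\bibitem[GJK]{GJK}
X.~Guan, X.~Jin and T.~K\'alm\'an,
\emph{A deletion-contraction formula and monotonicity properties for the
polymatroid Tutte polynomial},
Int. Math. Res. Not. (2025), no.~19, rnaf302; arXiv:2309.13639.

\bibitem[GJY]{GJY}
X.~Guan, X.~Jin and W.~Yang,
\emph{A recursive definition for the polymatroid Tutte polynomial},
arXiv:2510.11046.

\bibitem[HLTV]{HLTV}
C.~Hill, A.~Luo, V.~Trinh and A.~R.~Vindas-Mel\'endez,
\emph{Lattice slices, Ehrhart polynomials, and magic positivity of generalized
parking-function polytopes},
arXiv:2607.15503.

\bibitem[K]{Kal}
T.~K\'alm\'an,
\emph{A version of Tutte's polynomial for hypergraphs},
Adv. Math. \textbf{244} (2013), 823--873.

\bibitem[P]{Pos}
A.~Postnikov,
\emph{Permutohedra, associahedra, and beyond},
Int. Math. Res. Not. (2009), no.~6, 1026--1106.

\end{thebibliography}

\end{document}
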